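\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Diff}{Diff}

\title{Contact mapping classes of infinite order:\\ a short proof of Gironella's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, elementary proof of Gironella's theorem on contact mapping
classes of infinite order in all dimensions. The contactomorphism is written in
closed form on the symplectization, and its powers are told apart by a winding
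number. We also show that the triviality assumption on the tangent bundle in the
original statement can be removed.
\end{abstract}

\section{Introduction}

For a closed contact manifold $(V,\xi)$, the inclusion of the contactomorphism
group in the diffeomorphism group induces a homomorphism
\[
  j_*\colon \pi_0\Diff(V,\xi)\longrightarrow\pi_0\Diff(V).
\]
This note is about elements of infinite order in its kernel.

The first example is due to Gompf \cite{Gom98}. It lives on the tight
$\mathbb{S}^2\times\Sone$ and is detected by the rotation number of a Legendrian
knot. Ding and Geiges \cite{DinGei10} went on to show that $\ker j_*\cong\Z$ for
this manifold. Gironella \cite{Gir18} extended Gompf's example to all dimensions,
and Allout and Sa\u{g}lam \cite{AllSag25} later found further examples among
prequantization bundles. Our purpose is to reprove the main theorem of
\cite{Gir18} in a much shorter way.

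The setting is as follows. Let $(F^{2n-2},\omega_F,Z_F,\psi_F)$ be a Weinstein
manifold: $\psi_F$ is a Morse function, proper and bounded below, and $Z_F$ is a
complete Liouville field for $\omega_F$ which is gradient-like for $\psi_F$. (A
Weinstein domain is to be replaced by its completion.) On
$X=F\times\C\times\R\times\Sone$, with coordinates
$(q,\,z=re^{i\varphi},\,s,\,\theta)$ and $\Sone=\R/2\pi\Z$, put
\[
  \lambda=\iota_{Z_F}\omega_F+\tfrac12r^2d\varphi+s\,d\theta,\qquad
  Z=Z_F+\tfrac12r\partial_r+s\partial_s,\qquad
  \psi=\psi_F+|z|^2+s^2 .
\]
Thus $\omega=d\lambda$ is symplectic and $\iota_Z\omega=\lambda$. Let
$c>\min\psi_F$ be a regular value of $\psi_F+|z|^2$, or equivalently of $\psi_F$
or of $\psi$. The level set $V=\psi^{-1}(c)$ is the product
$\mathcal{D}W\times\Sone$, where $\mathcal{D}W$ is the double of
$W=\{\psi_F+|z|^2\leq c\}$. It carries the contact structure $\xi=\ker\alpha$,
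with $\alpha=\lambda|_V$, and the diffeomorphism
\[
  \Psi(q,z,s,\theta)=(q,e^{i\theta}z,s,\theta).
\]

\begin{thm}[{Gironella \cite[Theorem 1]{Gir18}}]\label{ThmMain}
Assume that $(TF,J_F)$ is a trivial complex vector bundle for some almost complex
structure $J_F$ tamed by $\omega_F$. Then there is a contactomorphism $\Psi_c$ of
$(V,\xi)$, smoothly isotopic to $\Psi$, such that $\Psi_c^k$ is contact-isotopic
to the identity only for $k=0$.
\end{thm}

In \cite{Gir18}, which contains the only proof we are aware of, $\Psi_c$ comes
from Gray's theorem. To control the Gray flow, the hypersurface $V$ is partly
flattened, and the statement is shown not to depend on this change. The iterates
of the flow are then analyzed on the flat part, and made to act on stabilized
families of Lagrangian frames.

We use none of these steps. Instead, we observe that the map
\begin{equation}\label{EqPhi}
  \Phi(q,z,s,\theta)=\bigl(q,\;e^{i\theta}z,\;s-\tfrac12|z|^2,\;\theta\bigr)
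\end{equation}
preserves $\lambda$. Its action on the orbits of $Z$ is the contactomorphism
$\Psi_c$. Along $\{z=0\}$ the differential of $\Phi^k$ is complex linear with
determinant $e^{ik\theta}$, and the winding number of this determinant is the
obstruction.

The idea of reading off a winding number along a circle is that of
\cite{Gom98,Gir18}. Formula \eqref{EqPhi} is an instance of the classical
suspension of a Hamiltonian loop; compare \cite[Section 2.2]{EliPol00}. In
dimension $3$, Gompf has a related model for the contactomorphism, a Dehn twist
corrected by a shift; see \cite[Section 3]{DinGei10}.

A few more lines give a stronger statement, which we have not seen in the
literature.

\begin{thm}\label{ThmGeneral}
The conclusion of Theorem~\ref{ThmMain} holds for every Weinstein manifold $F$,
with no assumption on $TF$.
\end{thm}

\begin{cor}\label{CorMain}
For every $F$, the class of $\Psi_c^2$ lies in $\ker j_*$ and has infinite order.
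\end{cor}

Indeed, $SO(3)$ acts on $V$ by rotating $(z,s)\in\R^3$, and $\Psi^2$ is given by
a $\theta$-dependent rotation making two full turns about the $s$-axis. This loop
is contractible in $SO(3)$, and a smooth contraction of it is an isotopy from
$\Psi^2$ to the identity. This is the argument of \cite[Lemma 1]{DinGei10}; in
\cite{Gir18} the corollary is stated for complex vector spaces and for cotangent
bundles of tori.

\section{Preliminaries}

We recall, with proofs, the two standard facts that we need.
Section~\ref{SubSecSympl} describes contactomorphisms in terms of the
symplectization, and Section~\ref{SubSecLinear} attaches an invertible complex
linear map to the differential of a symplectomorphism.

\subsection{Lifts to the symplectization}\label{SubSecSympl}

If $\phi_F^\tau$ denotes the flow of $Z_F$, then the flow of $Z$ is
\begin{equation}\label{EqFlow}
  \phi^\tau(q,z,s,\theta)
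  =\bigl(\phi_F^\tau(q),\,e^{\tau/2}z,\,e^{\tau}s,\,\theta\bigr).
\end{equation}
The function $d\psi(Z)=d\psi_F(Z_F)+|z|^2+2s^2$ is non-negative and vanishes only
at critical points of $\psi$. So an orbit of $Z$ meets $V$ at most once, and
transversely. Hence $(\tau,x)\mapsto\phi^\tau(x)$ identifies $\R\times V$ with
the open set $U\subset X$ of points whose orbit meets $V$. As $\lambda(Z)=0$ and
$\mathcal{L}_Z\lambda=\lambda$, we have $\lambda=e^\tau\alpha$ on $U$.

A diffeomorphism $G$ of $U$ commuting with the flow has the form
\[
  G(\tau,x)=(\tau-g(x),f(x)),\qquad f\in\Diff(V),\quad g\in C^\infty(V),
\]
and we say that it \emph{induces} $f$. Since $G^*\lambda=e^{\tau-g}f^*\alpha$, it
preserves $\lambda$ if and only if $f^*\alpha=e^g\alpha$. In that case $f$ is a
contactomorphism, and $G$ is determined by $f$; we call $G$ the \emph{lift} of
$f$. By the same formula, a contact isotopy starting at $\Id_V$ lifts to a path
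of symplectomorphisms of $U$ starting at $\Id_U$.

\subsection{The complex linear part of a differential}\label{SubSecLinear}

\begin{lemma}\label{LemmaLinear}
Let $J$ be an almost complex structure on $U$ tamed by $\omega$, and let $G$ be a
symplectomorphism of $U$. Then the complex linear map
\[
  \partial G=\tfrac12\,(dG-J\circ dG\circ J)\colon T_xU\longrightarrow T_{G(x)}U
\]
is invertible for all $x\in U$.
\end{lemma}

\begin{proof}
Suppose that $\partial G(v)=0$ and put $w=dG(v)$. Then $dG(Jv)=-Jw$, so
$\omega(v,Jv)=-\omega(w,Jw)\leq0$. By tameness, $v=0$.
\end{proof}

\noindent
Notice that $\partial G=dG$ wherever $dG$ is already complex linear.

\section{Contact mapping classes of infinite order}

Given $J_F$ tamed by $\omega_F$, extend it to $X$ by multiplication by $i$ on
$\C$ and by $J\partial_s=\partial_\theta$ on $\R\times\Sone$. The resulting $J$
is tamed by $\omega$ and, omitting pull-backs from the notation,
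\begin{equation}\label{EqSplit}
  TX=TF\oplus\C\oplus\C
\end{equation}
as complex vector bundles. We prove Theorem~\ref{ThmMain} in two steps, and then
turn to Theorem~\ref{ThmGeneral}.

\paragraph{Step 1. The contactomorphism.}
For $t\in[0,1]$, consider the diffeomorphism
\[
  \Phi_t(q,z,s,\theta)=\bigl(q,\;e^{i\theta}z,\;s-\tfrac t2|z|^2,\;\theta\bigr)
\]
of $X$. It commutes with the flow \eqref{EqFlow}, which multiplies both $s$ and
$|z|^2$ by $e^\tau$.

We claim that $\Phi_t(U)=U$. Points with $z=0$ are fixed by $\Phi_t$. For a point
with $z\neq0$, the value of $\psi$ along its orbit is
\[
  \psi_F(\phi_F^\tau(q))+e^\tau|z|^2+e^{2\tau}s^2 ,
\]
which increases strictly from $m(q)=\inf_\tau\psi_F(\phi_F^\tau(q))$ to
$+\infty$. Such a point therefore lies in $U$ if and only if $m(q)<c$. As
$\Phi_t$ changes neither $q$ nor $|z|$, the claim follows.

Hence the maps $\Phi_t$ induce a smooth isotopy of $V$. It starts at $\Psi$,
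because $\Phi_0|_V=\Psi$, and we define $\Psi_c$ to be its endpoint. The map
$\Phi=\Phi_1$ satisfies
\[
  \Phi^*\lambda=\iota_{Z_F}\omega_F+\tfrac12r^2(d\varphi+d\theta)
  +\bigl(s-\tfrac12r^2\bigr)d\theta=\lambda .
\]
So $\Psi_c$ is a contactomorphism, and the lift of $\Psi_c^k$ is $\Phi^k|_U$, for
all $k\in\Z$.

\paragraph{Step 2. The winding number.}
We have $\Phi^k(q,z,s,\theta)=(q,e^{ik\theta}z,s-\frac k2|z|^2,\theta)$. This map
fixes $\{z=0\}$ pointwise and, in the splitting \eqref{EqSplit},
\begin{equation}\label{EqDiff}
  \partial\Phi^k=d\Phi^k=\Id_{TF}\oplus\,e^{ik\theta}\oplus1
  \qquad\text{along }\{z=0\}.
\end{equation}
Choose $q_0\in F$ with $\psi_F(q_0)<c$, and consider the loop
$\gamma(\theta)=\bigl(q_0,0,\sqrt{c-\psi_F(q_0)},\theta\bigr)$ in $V$.

Suppose that $\Psi_c^k$ is contact-isotopic to the identity. The isotopy lifts to
a path of symplectomorphisms $G_t$ of $U$, with $G_0=\Id$ and $G_1=\Phi^k$. By
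\eqref{EqSplit}, the trivialization of $TF$ gives one of $TU$, so that
$\partial G_t$ has a complex determinant at each point. By
Lemma~\ref{LemmaLinear},
\[
  \theta\longmapsto{\det}_{\C}\,(\partial G_t)_{\gamma(\theta)},\qquad t\in[0,1],
\]
is a homotopy of loops in $\C\setminus\{0\}$. It starts at the constant loop $1$
and, by \eqref{EqDiff}, ends at $\theta\mapsto e^{ik\theta}$. Hence $k=0$, and
Theorem~\ref{ThmMain} is proved.\qed

\begin{remark}
Our $\Psi_c$ is the same map as in \cite{Gir18}. Indeed, $\Phi_t$ is $\Phi_0$
composed with the flow of $-\frac12|z|^2\partial_s$. Projecting this field to
$TV$ along $Z$ gives $\frac12|z|^2\bigl(2sZ/d\psi(Z)-\partial_s\bigr)$, which is
the Gray vector field $Y$ of \cite[Section 2.1]{Gir18}.
\end{remark}

\begin{remark}
As in \cite[Remark 3]{Gir18}, the obstruction is formal. A path of formal
contactomorphisms from $\Id$ to $\Psi_c^k$ gives a path of conformally symplectic
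automorphisms of $\xi$, covering diffeomorphisms of $V$. Rescale them to be
symplectic, and extend them to $TU|_V=\xi\oplus\langle Z,R\rangle$ so as to
preserve $Z$ and the Reeb field $R$. Along $\gamma$ the resulting path ends at
$d\Phi^k$, and Step~2 applies with this path in place of $dG_t$.
\end{remark}

\paragraph{Removing the triviality assumption.}
To prove Theorem~\ref{ThmGeneral}, take any $J_F$ tamed by $\omega_F$. Neither
Step~1 nor \eqref{EqDiff} used a trivialization, so it remains to show that a
path $G_t$ as in Step~2 forces $k=0$. We replace the vanishing of $c_1$ by its
nilpotence, in the spirit of Gottlieb's arguments on evaluation subgroups
\cite{Got69}. Cohomology has real coefficients.

Let $K=\{\psi_F\leq c\}$ and $a=c_1(TF|_K)\in H^2(K)$. Let $N\geq0$ be the
largest integer with $a^N\neq0$, where $a^0=1$. The manifold $U$ deformation
retracts onto $V$, and on $V$ the class $c_1(TU)$ is the pull-back of $a$ by the
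projection $V\to K$. Therefore $c_1(TU)^{N+1}=0$.

Since $G_0$ and $G_1$ agree on $\{z=0\}$, the formula
\[
  \Gamma(q,\theta,t)=G_t\bigl(q,0,\sqrt{c-\psi_F(q)},\theta\bigr)
\]
defines a continuous map $\Gamma\colon K\times\T^2\to U$, where
$\T^2=\Sone\times([0,1]/0\sim1)$. The isomorphisms $\partial G_t$ identify
$\Gamma^*TU$ with the bundle obtained from $TF\oplus\C\oplus\C$ over
$K\times\Sone\times[0,1]$ by gluing its two ends with the map \eqref{EqDiff}.
That is,
\[
  \Gamma^*TU\cong TF|_K\oplus L^{\otimes k}\oplus\C ,
\]
where $L\to\T^2$ is the line bundle with gluing function $e^{i\theta}$. Its class
$u=c_1(L)$ generates $H^2(\T^2)$, and $u^2=0$. Consequently
\[
  0=\Gamma^*c_1(TU)^{N+1}=(a+ku)^{N+1}=(N+1)\,k\,a^Nu .
\]
By the K\"unneth formula, $a^Nu\neq0$ in $H^*(K\times\T^2)$. Hence $k=0$, and
Theorem~\ref{ThmGeneral} is proved.\qed

\begin{thebibliography}{Gom98}

\bibitem[AS25]{AllSag25}
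S.~Allout and M.~Sa\u{g}lam,
\emph{On contact mapping classes of prequantizations},
Algebr. Geom. Topol. \textbf{25} (2025), 2507--2526.

\bibitem[DG10]{DinGei10}
F.~Ding and H.~Geiges,
\emph{The diffeotopy group of $S^1\times S^2$ via contact topology},
Compos. Math. \textbf{146} (2010), 1096--1112; arXiv:0903.1488.

\bibitem[EP00]{EliPol00}
Y.~Eliashberg and L.~Polterovich,
\emph{Partially ordered groups and geometry of contact transformations},
Geom. Funct. Anal. \textbf{10} (2000), 1448--1476; arXiv:math/9910065.

\bibitem[Gir18]{Gir18}
F.~Gironella,
\emph{Examples of contact mapping classes of infinite order in all dimensions},
arXiv:1809.07762.

\bibitem[Gom98]{Gom98}
R.~E. Gompf,
\emph{Handlebody construction of Stein surfaces},
Ann. of Math. (2) \textbf{148} (1998), 619--693.

\bibitem[Got69]{Got69}
D.~H. Gottlieb,
\emph{Evaluation subgroups of homotopy groups},
Amer. J. Math. \textbf{91} (1969), 729--756.

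\end{thebibliography}

\end{document}
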